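\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{id}
\newcommand{\dd}{\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fe}{\mathfrak e}

\begin{document}

\title[A long neck principle for nonconstant necks]{A long neck principle for maps which are not constant on the neck}
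\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cecchini's long neck principle forces a map from a compact spin $n$-manifold to $S^n$ to have degree zero, provided that the scalar curvature dominates its area dilation and that it is locally constant on a long neighborhood of the boundary.
We remove the assumption of local constancy, in all dimensions and with optimal constants.
If each neck is mapped into some closed hemisphere and has excess scalar curvature $\sigma$, then the length $\pi\sqrt{(n-1)/(n\sigma)}$ still suffices.
If a neck only omits a ball smaller than a hemisphere, the critical length is exactly twice as large.
It follows that the neck may be measured from the support of $\Lambda^2\dd f$, whereas no such statement holds for $\Lambda^3\dd f$ when $n\geq4$.
Finally, for even $n\geq 4$, we assume only that $\scal\geq n(n-1)$ and that $f$ is area decreasing.
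We show that the preimage of a hemisphere over which $f$ has nonzero degree comes within distance $\pi/2+6/\sqrt{n-1}$ of the boundary.
\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Llarull~\cite{Lla}, a closed spin manifold with $\scal>n(n-1)$ admits no area decreasing map of nonzero degree to the unit sphere $S^n$.
Here \emph{area decreasing} means $|\Lambda^2\dd f|\leq1$.
On manifolds with boundary this fails, unless the boundary is kept far from the region which carries the degree.
In the long neck principles proved so far, that region is the whole support of $\dd f$.
This paper shows that it can be replaced by the preimage of a ball, and determines how long the neck must then be.

Throughout, $(X,g)$ is a compact connected Riemannian spin manifold of dimension $n\geq2$ with nonempty boundary, and $f\colon X\to S^n$ is smooth.
The mean curvature $H$ of $\partial X$ is normalized to be $1$ for the Euclidean unit ball.

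\subsection{A question by Gromov on manifolds with boundary}
Gromov~\cite{Gro19} asked which lower bounds on $\scal_g$ and on $\dist(\supp\dd f,\partial X)$ force an area decreasing map to have degree zero.
Cecchini~\cite[Theorem~A]{Cec} proved that the conditions
\begin{equation}\label{E:Cecchini}
\begin{gathered}
\scal_g\geq n(n-1)\text{ on }\supp\dd f,\qquad \scal_g\geq\sigma>0\text{ on }X,\\
\dist(\supp\dd f,\partial X)>\pi\sqrt{\frac{n-1}{n\sigma}}
\end{gathered}
\end{equation}
are sufficient if $f$ is strictly area decreasing and, for odd $n$, constant near $\partial X$.
Cecchini and Zeidler~\cite[Theorem~1.4]{CZ} removed strictness for even $n$, brought in the mean curvature, and showed that the constant is optimal.
Shi~\cite{Shi} settled the odd-dimensional case.
Other targets are treated by Liu~\cite{Liu}, and foliations by Chen and Su~\cite{CS}.

In these results $f$ is locally constant on the neck, which provides a parallel isomorphism between two twisting bundles.
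One cannot reduce to this situation by a cutoff.
Indeed, an area bound gives no control on $|\dd f|$, so a cutoff can increase the area dilation by an arbitrary amount.

\subsection{Necks which omit a ball}
If a map $u$ from $X$ to a sphere has singular values $\lambda_1,\dots,\lambda_n$, we put
\[
\Psi(u)=\sum_{i\neq j}\lambda_i\lambda_j .
\]
Then $\Psi(u)\leq n(n-1)|\Lambda^2\dd u|$, and $\Psi(u)=0$ exactly where $\dd u$ has rank at most one.
Pointwise conditions of this kind were introduced by Listing~\cite{Lis}.
We write $B_\rho(p)$ for the open ball of radius $\rho$ in $S^n$.

\begin{definition}\label{D:necks}
Split $\partial X=\partial_1X\sqcup\dots\sqcup\partial_kX$ into nonempty unions of components.
A \emph{system of necks} consists of points $p_j\in S^n$ and numbers $\rho_j\in(0,\pi/2]$, $\sigma_j>0$, $\ell_j>0$ such that the sets
\[
N_j=\{x\in X\mid\dist(x,\partial_jX)<\ell_j\}
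\]
are pairwise disjoint and satisfy
\begin{gather}
f(N_j)\cap B_{\rho_j}(p_j)=\emptyset,\label{E:omit}\\
\scal_g\geq\sigma_j+\frac{\Psi(f)}{\sin^2\rho_j}\quad\text{on }N_j.\label{E:excess}
\end{gather}
The neck $N_j$ is \emph{hemispherical} if $\rho_j=\pi/2$. Its \emph{critical length} is
\[
L_j=\pi\sqrt{\frac{n-1}{n\sigma_j}}\ \text{ if }\rho_j=\frac\pi2,\qquad
L_j=2\pi\sqrt{\frac{n-1}{n\sigma_j}}\ \text{ if }\rho_j<\frac\pi2.
\]
\end{definition}

Since $S^n\setminus\{p_j\}$ is contractible, we can deform $f$ to a map which is constant on $\partial X$, keeping the image of $\partial_jX$ away from $p_j$.
The degree of the resulting map is denoted by $\deg(f;p_1,\dots,p_k)$.
If $\alpha_j$ is a primitive of the volume form on $S^n\setminus\{p_j\}$, Stokes' theorem gives
\begin{equation}\label{E:degree}
|S^n|\deg(f;p_1,\dots,p_k)=\int_Xf^*\vol-\sum_j\int_{\partial_jX}f^*\alpha_j.
\end{equation}
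This is the usual degree if $f$ is locally constant on $\partial X$, and the local degree at $p_1$ if $k=1$.

\begin{thmx}\label{T:A}
Suppose $\scal_g\geq\Psi(f)$ on $X$, and let a system of necks be given.
If $\ell_j\geq L_j$ for all $j$, then $\deg(f;p_1,\dots,p_k)=0$.
\end{thmx}

\begin{remark}
Under~\eqref{E:Cecchini}, group the boundary components according to the value of $f$.
This gives hemispherical necks on which $\Psi(f)=0$.
Hence Theorem~\ref{T:A} contains Cecchini's theorem, as well as its extensions to area decreasing maps and to odd dimensions.
The hemispheres attached to different necks need not be related.
\end{remark}

\begin{remark}
Suppose $\scal_g\geq n(n-1)$, $|\Lambda^2\dd f|\leq\epsilon<1$ and $\deg(f;p)\neq0$.
Then Theorem~\ref{T:A} gives
\[
\dist\bigl(f^{-1}(B_{\pi/2}(p)),\partial X\bigr)<\frac{\pi}{n\sqrt{1-\epsilon}}.
\]
\end{remark}

Shorter necks are allowed if the mean curvature is controlled.
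Set
\[
\kappa_j=\frac12\sqrt{\frac{n\sigma_j}{n-1}}.
\]

\begin{thmx}\label{T:B}
The conclusion of Theorem~\ref{T:A} also holds if, for each $j$, either $\ell_j\geq L_j$, or $\ell_j<L_j$ and
\begin{equation}\label{E:mean}
H>-\frac{2\kappa_j}{n}\cot\bigl(\kappa_j(L_j-\ell_j)\bigr)\quad\text{on }\partial_jX.
\end{equation}
\end{thmx}

For a hemispherical neck with $\sigma_j=n(n-1)$, Condition~\eqref{E:mean} reads $H>-\tan(n\ell_j/2)$.
Up to the case of equality, this is the condition of~\cite{CZ,Shi}.

Theorem~\ref{T:A} also yields a long neck principle whose hypotheses on $f$ involve areas only.

\begin{corx}\label{C:C}
Let $n\geq3$, let $f$ be area decreasing and let $\scal_g\geq n(n-1)$.
If $\dist(\supp\Lambda^2\dd f,\partial X)\geq2\pi/n$, then $\int_Xf^*\vol=0$.
\end{corx}

\subsection{Necks without excess curvature}
Under Gromov's original assumptions, the difference $\scal_g-\Psi(f)$ may vanish on the neck.
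For even $n$, the neck can nevertheless be measured from the preimage of a hemisphere.

\begin{thmx}\label{T:D}
Let $n\geq4$ be even, let $f$ be area decreasing and let $\scal_g\geq n(n-1)$.
If $p\notin f(\partial X)$ and $\deg(f;p)\neq0$, then for every $\rho\in[\pi/2,\pi]$
\[
\dist\bigl(f^{-1}(B_\rho(p)),\partial X\bigr)\leq\pi-\rho+\frac6{\sqrt{n-1}}.
\]
\end{thmx}

\begin{remark}
For the inclusion of $S^n\setminus B_\epsilon(-p)$, the left-hand side equals $\pi-\rho-\epsilon$.
So for fixed $\rho<\pi$ the bound is asymptotically optimal as $n\to\infty$.
\end{remark}

\subsection{Optimality}
For hemispherical necks, the critical length is optimal already when $f$ is locally constant there~\cite[Proposition~5.2]{CZ}.
The remaining constants in Theorem~\ref{T:A} are optimal too.
In particular, the critical length really doubles as soon as the omitted ball is smaller than a hemisphere.

\begin{thmx}\label{T:E}
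\begin{enumerate}[label=\upshape(\alph*)]
\item Let $n\geq2$, $0<\rho_1<\pi/2$, $\sigma_1>0$, $0<\ell_1<L_1$ and $\epsilon>0$.
On $X=D^2\times T^{n-2}$ there are $g$ and $f$ with $\scal_g\geq\Psi(f)$, a single neck with these parameters, and $\deg(f;p_1)=\pm1$.
Moreover, $H$ is at least the right-hand side of~\eqref{E:mean} minus $\epsilon$.
\item Let $n\geq3$ and $0<\rho_1\leq\pi/2$.
If the factor $1/\sin^2\rho_1$ in~\eqref{E:excess} is replaced by a smaller one, then for a suitable $\sigma_1>0$ no length $\ell_1$ forces the degree to vanish.
\item Let $n\geq4$ and $\ell>0$.
There are $X$ with $\scal_g\geq n(n-1)$ and a distance decreasing map $f$ such that $\dist(\supp\Lambda^3\dd f,\partial X)\geq\ell$ and $\int_Xf^*\vol=|S^n|$.
\end{enumerate}
\end{thmx}

\begin{remark}
We do not remove the spin assumption, so Gromov's question for general oriented manifolds is not settled here.
For closed manifolds and distance decreasing maps, that assumption was removed in~\cite{WWXZ}.
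We also do not prove Theorem~\ref{T:D} for odd $n$.
The best constant in Corollary~\ref{C:C} lies between $\pi/n$ and $2\pi/n$, and we do not determine it.
\end{remark}

We use Dirac operators with potential, as in~\cite{Cec}, and the local boundary conditions of Lott~\cite{Lot} and Cecchini--Zeidler~\cite{CZ}.
The main step is to sample a contraction of the neck at $M$ times and to twist with all the resulting bundles at once.
The shift along this chain is an isomorphism whose covariant derivative is $O(1/M)$, so the size of $\dd f$ affects only the rank of the twisting bundle.
This is a finite version of the Eilenberg swindle.
For hemispherical necks we fold the sphere onto a hemisphere, an idea which appears in the wrapping maps of Xie~\cite{Xie}.
For Theorem~\ref{T:D} we add a Hardy inequality built from the cofactors of $\dd f$, which are bounded even when $\dd f$ is not.

Section~\ref{S:vanishing} contains a vanishing theorem for almost parallel potentials.
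The chains of bundles are constructed in Section~\ref{S:chains}.
Theorems~\ref{T:A} and~\ref{T:B} and Corollary~\ref{C:C} are proved in Section~\ref{S:LNP}, Theorem~\ref{T:D} in Section~\ref{S:Hardy}, and Theorem~\ref{T:E} in Section~\ref{S:examples}.

\section{A vanishing theorem for almost parallel potentials}\label{S:vanishing}

We first recall the boundary value problem of~\cite{CZ} and its index.
We then extend the estimate of~\cite[Section~4]{CZ} to involutions which are not parallel, in a form which covers both parities of $n$.

\subsection{The boundary value problem}
Let $P$ be a point if $n$ is even, and $P=\mathbb R/2\pi\mathbb Z$ if $n$ is odd.
Put $Z=X\times P$.
In the odd case, $Z$ carries the metric $g+R^2\dd s^2$ with $R\geq1$.
Let $S=S^+\oplus S^-$ be the complex spinor bundle of $Z$, with grading operator $\gamma$ and Clifford multiplication $c$.
Let $\nu$ be the outer unit normal.
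Suppose we are given
\begin{itemize}
\item Hermitian bundles $V^\pm\to Z$ with metric connections, and $V=V^+\oplus V^-$;
\item a Lipschitz, odd, self-adjoint endomorphism $\Phi$ of $V$;
\item a smooth, odd, self-adjoint involution $\iota$ of $V|_{\partial Z}$.
\end{itemize}
With $D$ the Dirac operator on $S\otimes V$, set
\[
\cB=D+\gamma\Phi,\qquad\chi=\gamma\,c(\nu)\,\iota.
\]
The self-adjoint involution $\chi$ anticommutes with $c(\nu)$ and commutes with $c(e)$ for $e$ tangent to $\partial Z$.
Hence $\chi\psi=\psi$ is a self-adjoint elliptic boundary condition~\cite[Example~4.20]{BB}.
We consider $\cB$ on the $H^1$-sections satisfying it.
Smooth sections are dense in this domain.

The operator $\cB$ is odd for the total grading of $S\otimes V$.
Its graded index does not depend on $\Phi$, the connections or the metric.
If $\iota$ extends to a parallel involution near $\partial Z$, this index equals that of the Dirac operator on the double of $Z$ twisted with $V^+\cup_\iota V^-$; see~\cite[Corollary~3.9]{CZ}.
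This situation can be reached by deforming the connections.
The Atiyah--Singer theorem therefore gives
\begin{equation}\label{E:index}
\ind\cB=\pm\bigl\langle\hat A(Z)\ch[V^+,V^-,\iota],[Z,\partial Z]\bigr\rangle,
\end{equation}
where $[V^+,V^-,\iota]\in K(Z,\partial Z)$ is the difference class.

\subsection{The estimate}
Work on a slice $X\times\{s\}$, with a local orthonormal frame $e_1,\dots,e_n$ of $TX$.
Let $D_s=\sum_ic(e_i)\nabla_{e_i}$ and $\cB_s=D_s+\gamma\Phi$.
The Lichnerowicz formula reads
\[
D_s^2=\nabla^*\nabla+\tfrac14\scal_g+\cR,\qquad\cR=\sum_{i<j}c(e_i)c(e_j)R^V(e_i,e_j).
\]
The $L^2$-norms on the slice and on its boundary are written $\|\cdot\|$ and $\|\cdot\|_\partial$.

\begin{lemma}\label{L:Green}
Suppose $|\nabla_v\iota|\leq\eta|v|/n$ for all $v$ tangent to $\partial X$.
If $\chi\psi=\psi$ on the boundary, then
\begin{align}
\|\cB_s\psi\|^2&=\|D_s\psi\|^2+\int_X\Bigl\langle\Bigl(\Phi^2+\sum_ic(e_i)\gamma\nabla_{e_i}\Phi\Bigr)\psi,\psi\Bigr\rangle
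+\int_{\partial X}\langle\gamma c(\nu)\Phi\psi,\psi\rangle,\label{E:Green1}\\
\|D_s\psi\|^2&\geq\|\nabla\psi\|^2+\int_X\bigl\langle(\tfrac14\scal_g+\cR)\psi,\psi\bigr\rangle
+\frac12\int_{\partial X}\bigl((n-1)H-\eta\bigr)|\psi|^2.\label{E:Green2}
\end{align}
\end{lemma}

\begin{proof}
We have $D_s\gamma\Phi+\gamma\Phi D_s=\sum_ic(e_i)\gamma\nabla_{e_i}\Phi$, so~\eqref{E:Green1} follows from Green's formula.

Integrating the Lichnerowicz formula produces the boundary term $-\int_{\partial X}\langle A\psi,\psi\rangle$.
Here $A=\sum_{i<n}c(\nu)c(e_i)\nabla_{e_i}$, with $e_1,\dots,e_{n-1}$ tangent to $\partial X$.
Since $\chi$ anticommutes with $c(\nu)c(e_i)$,
\[
A\chi+\chi A=\sum_{i<n}c(\nu)c(e_i)\nabla_{e_i}\chi=-(n-1)H\chi+\sum_{i<n}c(\nu)c(e_i)\gamma c(\nu)\nabla_{e_i}\iota.
\]
The last sum has norm at most $\eta$.
As $\langle(A\chi+\chi A)\psi,\psi\rangle=2\langle A\psi,\psi\rangle$, we obtain~\eqref{E:Green2}.
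\end{proof}

Define endomorphisms of $S\otimes V$ by
\[
\mathcal K=\frac n{n-1}\Bigl(\frac14\scal_g+\cR\Bigr),\qquad
\Theta=\mathcal K+\Phi^2+\sum_{i=1}^nc(e_i)\gamma\nabla_{e_i}\Phi.
\]

\begin{proposition}\label{P:vanishing}
Let $\eta>0$ be as in Lemma~\ref{L:Green}.
Suppose that $\Theta\geq0$ almost everywhere on each slice.
Suppose also that, at every point of $\partial Z$,
\begin{equation}\label{E:bdry}
\langle\gamma c(\nu)\Phi\psi,\psi\rangle+\tfrac n2H|\psi|^2\geq2\eta|\psi|^2\qquad\text{whenever }\chi\psi=\psi.
\end{equation}
Then $\ind\cB=0$.
\end{proposition}

\begin{proof}
Let $\mathcal T_v\psi=\nabla_v\psi+\frac1nc(v)D_s\psi$ be the twistor operator of the slice, so that $|\nabla\psi|^2=|\mathcal T\psi|^2+\frac1n|D_s\psi|^2$.
Insert this in~\eqref{E:Green2}, solve for $\|D_s\psi\|^2$, and use~\eqref{E:Green1}.
Since $\frac n{2(n-1)}\leq1$, the hypotheses give
\begin{equation}\label{E:coercive0}
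\|\cB_s\psi\|^2\geq\|\mathcal T\psi\|^2+\eta\|\psi\|_\partial^2.
\end{equation}
We claim that there is $c_0>0$, independent of $s$, with
\begin{equation}\label{E:coercive}
\|\cB_s\psi\|^2\geq c_0\bigl(\|\psi\|^2+\|\psi\|^2_\partial\bigr).
\end{equation}
Otherwise there are $s_m$ and $\psi_m$ with $\|\psi_m\|=1$ and $\|\cB_{s_m}\psi_m\|\to0$.
With $C=\max|\Phi|$ we have
\[
\bigl|\nabla|\psi_m|\bigr|\leq|\mathcal T\psi_m|+|\cB_{s_m}\psi_m|+C|\psi_m|.
\]
By~\eqref{E:coercive0}, a subsequence of $|\psi_m|$ converges weakly in $H^1(X)$ and strongly in $L^2(X)$ to some $w\geq0$.
This limit has norm one, has zero trace, and satisfies $|\nabla w|\leq Cw$.
For $\epsilon>0$, the function $\log(w+\epsilon)$ is then $C$-Lipschitz and equals $\log\epsilon$ on $\partial X$.
Letting $\epsilon\to0$ gives $w=0$, a contradiction.

For even $n$ we are done.
For odd $n$, write $\cB=\cB_s+Q$, where $Q=c(e_0)\nabla_{e_0}$ and $e_0=R^{-1}\partial_s$.
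Green's formula on $Z$ gives
\[
2\operatorname{Re}\int_Z\langle\cB_s\psi,Q\psi\rangle
=\int_Z\langle\psi,(\cB_sQ+Q\cB_s)\psi\rangle-\int_{\partial Z}\langle\psi,c(\nu)Q\psi\rangle.
\]
The anticommutator equals $\sum_ic(e_i)c(e_0)R^V(e_i,e_0)+c(e_0)\gamma\nabla_{e_0}\Phi$, an endomorphism of size $O(1/R)$.
Moreover, $c(\nu)Q$ anticommutes with $\chi$ up to an endomorphism of size $|\nabla_{e_0}\iota|=O(1/R)$.
So the right-hand side is bounded by $O(1/R)\bigl(\int_Z|\psi|^2+\int_{\partial Z}|\psi|^2\bigr)$.
Integrating~\eqref{E:coercive} over $s$, we see that $\cB$ is injective for large $R$.
\end{proof}

\section{Chains of bundles}\label{S:chains}

In this section we construct $V$ and $\iota$ from a system of necks and compute the index.
Condition~\eqref{E:excess} is not used yet.

\subsection{A bundle on the target}
For $m\geq1$, there is a smooth map
\begin{equation}\label{E:mu}
\mu\colon S^m\times S^1\to S^{m+1}
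\end{equation}
of degree $\pm1$ which is $1$-Lipschitz on each $S^m\times\{s\}$.
To construct it, fix $z_0\in S^m$ and a smooth $\omega\colon[0,\pi]\to[0,\pi]$ equal to $0$ near $0$ and to $\pi$ near $\pi$.
For $s\in[0,\pi]$, put
\[
\mu(z,s)=(z\sin\omega(s),\cos\omega(s)),\qquad\mu(z,-s)=(z_0\sin\omega(s),\cos\omega(s)).
\]

Let $W\to S^n\times P$ be the positive half-spinor bundle of $S^n$ if $n$ is even.
If $n$ is odd, let $W$ be the pullback under $\mu$ of the positive half-spinor bundle of $S^{n+1}$.
In both cases, $\ch W-\operatorname{rk}W$ is a nonzero class of top degree.
For $u\colon X\to S^n$, write $W_u=(u\times\id_P)^*W$.

We recall Llarull's computation~\cite{Lla}.
Let $n$ be even, and choose orthonormal bases with $\dd u(e_i)=\lambda_i\bar e_i$.
If $\bar c$ is Clifford multiplication on the target, the curvature term of $W_u$ is
\begin{equation}\label{E:Llarull}
\cR=-\frac12\sum_{i<j}\lambda_i\lambda_j\Omega_{ij},\qquad
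\Omega_{ij}=\pm\,c(e_i)c(e_j)\otimes\bar c(\bar e_i)\bar c(\bar e_j).
\end{equation}
The sign is fixed, and each $\Omega_{ij}$ is a self-adjoint involution.
For odd $n$, the same formula applies on each slice to the map $\mu(u(\cdot),s)$.
Composition with a $C$-Lipschitz map multiplies each singular value by at most $C$.
Hence, in both cases,
\begin{equation}\label{E:R}
|\cR|\leq\tfrac14\Psi(u)\quad\text{on }S\otimes W_u.
\end{equation}

\subsection{Contractions}
Fix $p\in S^n$ and $\rho\in(0,\pi/2]$, and put $q=-p$.
For $\tau\in[0,1]$, define $\delta_\tau$ on $S^n\setminus\{p\}$ by $\delta_\tau(\exp_qv)=\exp_q(\tau v)$, where $|v|<\pi$.

\begin{lemma}\label{L:contraction}
On $S^n\setminus B_\rho(p)$ we have $|\dd\delta_\tau|\leq1/\sin\rho$.
For $\tau<1$, there is a smooth map $\phi_\tau\colon S^n\to S^n\setminus\{p\}$ which equals $\delta_\tau$ on $S^n\setminus B_\rho(p)$.
If $\rho=\pi/2$, it can be chosen $1$-Lipschitz.
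\end{lemma}

\begin{proof}
At distance $r\leq\pi-\rho$ from $q$, the singular values of $\dd\delta_\tau$ are $\tau$ and $\sin(\tau r)/\sin r$.
The latter is at most $1$ if $r\leq\pi/2$, and at most $1/\sin\rho$ otherwise.

For unit vectors $v$, put $\phi_\tau(\exp_q(rv))=\exp_q(\omega(r)v)$.
Here $\omega\colon[0,\pi]\to[0,\pi)$ is smooth, equals $\tau r$ on $[0,\pi-\rho]$, and vanishes near $\pi$.
If $\rho=\pi/2$, take for $\omega$ a smoothing of $\min\{\tau r,\max(\pi-\epsilon-r,0)\}$ with $\epsilon$ small.
Since $\tau<1$, the corners lie in $(\pi/2,\pi)$.
We can thus arrange $|\omega'|\leq1$ and $\omega\leq\min(r,\pi-r)$, so that $\phi_\tau$ is $1$-Lipschitz.
\end{proof}

\subsection{The graded bundle and its index}
Let $\delta_{j,\tau}$ and $\phi_{j,\tau}$ be these maps for $(p_j,\rho_j)$.
Choose a point $*$ different from all $p_j$, and a unitary trivialization $\ft$ of $W$ over $\{*\}\times P$.
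For each $j$, extend $\ft$ to a smooth unitary trivialization $\ft_j$ over $(S^n\setminus\{p_j\})\times P$.

Fix an integer $M\geq2$.
Let $E=W_f$, and let $F$ be the trivial bundle of the same rank with the trivial connection.
Define
\begin{gather*}
G_{j,m}=W_{\phi_{j,m/M}\circ f}\quad(1\leq m\leq M-1),\qquad G_j=\bigoplus_{m=1}^{M-1}G_{j,m},\\
V^+=E\oplus\bigoplus_jG_j,\qquad V^-=F\oplus\bigoplus_jG_j.
\end{gather*}
The trivialization $\ft_j$ trivializes $G_j$ over all of $Z$, and $E$ near $\overline{N_j}\times P$.

Let $\widehat G_j\subset V$ be the sum of the two copies of $G_j$, and let $\fe_j$ be the parallel odd involution which exchanges them.
Put $V_j=E\oplus F\oplus\widehat G_j$, and write $G_{j,M}=E$ and $G_{j,0}=F$.
Near $\overline{N_j}\times P$, the trivializations identify $G_{j,m}$ with $G_{j,m-1}$ for $1\leq m\leq M$.
These identifications form a unitary map $E\oplus G_j\to F\oplus G_j$.
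Together with its inverse, it defines an odd self-adjoint involution $\iota_j$ of $V_j$.
We extend $\fe_j$ and $\iota_j$ by zero to the other summands, and set
\[
\iota=\iota_j+\sum_{i\neq j}\fe_i\quad\text{on }\partial_jX\times P.
\]

\begin{proposition}\label{P:chain}
\begin{enumerate}[label=\upshape(\alph*)]
\item There is a constant $C$, independent of $M$, such that $|\nabla_v\iota_j|\leq C|v|/M$ on $N_j\times P$ for all $v\in TX$.
\item The index of $\cB$ vanishes if and only if $\deg(f;p_1,\dots,p_k)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the connection form of $W$ in the trivialization $\ft_j$.
Let $\mathcal A_\tau$ be the restriction to $TX$ of its pullback under $(\delta_{j,\tau}\circ f)\times\id_P$.
This form is smooth on the compact set $[0,1]\times\overline{N_j}\times P$, and $\mathcal A_0=0$.
By~\eqref{E:omit}, the connection form of $G_{j,m}$ along $N_j$ is $\mathcal A_{m/M}$ for $0\leq m\leq M$.
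So $\nabla_v\iota_j$ has one block in each row and each column, of the form $\pm(\mathcal A_{m/M}-\mathcal A_{(m-1)/M})(v)$.
Its operator norm is the largest norm of such a block.
This proves~(a).

In the given trivializations of the $G_i$, the map $\iota\colon V^+\to V^-$ over $\partial_jX\times P$ is $\ft_j\oplus\id$ followed by a constant unitary matrix.
The unitary group is connected, so $[V^+,V^-,\iota]=[E,F,(\ft_j)_j]$.
Now deform $f$ to a map $\tilde f\colon(X,\partial X)\to(S^n,*)$, keeping the image of $\partial_jX$ away from $p_j$.
Our class becomes the pullback under $\tilde f\times\id_P$ of the difference class of $(W,\ft)$ in $K(S^n\times P,\{*\}\times P)$.
The even cohomology of this pair is concentrated in top degree.
By~\eqref{E:index}, we get $\ind\cB=\pm\deg(\tilde f)\int_{S^n\times P}\ch W$, which proves~(b).
\end{proof}

\section{The long neck problem}\label{S:LNP}

We now choose a potential to which Proposition~\ref{P:vanishing} applies.
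The chain of a hemispherical neck satisfies the curvature inequality on all of $X$.
The chain of any other neck satisfies it only on that neck, and must be suppressed elsewhere by a large potential.
This second transition is what doubles the critical length.

\subsection{Proof of Theorems~\ref{T:A} and~\ref{T:B}}
If $\ell_j\geq L_j$, replace $\ell_j$ by a number slightly smaller than $L_j$.
Then~\eqref{E:mean} holds, because its right-hand side tends to $-\infty$ as $\ell_j\uparrow L_j$.
So we may assume $\ell_j<L_j$ and~\eqref{E:mean} for all $j$.

\emph{Choice of constants.}
For $a_j\in(0,\kappa_j)$, put
\[
b_j=a_j\tan(a_j\ell_j)\ \text{ if }\rho_j=\frac\pi2,\qquad b_j=-a_j\cot(a_j\ell_j)\ \text{ if }\rho_j<\frac\pi2.
\]
We have $\kappa_jL_j=\pi/2$ in the first case and $\kappa_jL_j=\pi$ in the second.
By~\eqref{E:mean}, we can thus take $a_j$ so close to $\kappa_j$ that $\frac n2H+b_j>0$ on $\partial_jX$.
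Choose $\eta>0$ such that, for all $j$,
\begin{equation}\label{E:eta}
\tfrac n2H+b_j\geq2\eta\ \text{ on }\partial_jX,\qquad\eta|b_j|\leq\kappa_j^2-a_j^2.
\end{equation}
By Proposition~\ref{P:chain}(a), fix $M$ so that $|\nabla_v\iota_j|\leq\eta|v|/n$ on $N_j\times P$.
This determines $V$ and $\iota$.
Finally, choose $\Lambda>\max_j|b_j|$ with $\mathcal K\geq-\Lambda^2$ everywhere.

From $\scal_g\geq\Psi(f)$, \eqref{E:excess}, \eqref{E:R} and Lemma~\ref{L:contraction}, we obtain the following bounds.
\begin{enumerate}[label=(\roman*)]
\item On $E\oplus F$, we have $\mathcal K\geq0$ everywhere.
\item On $V_j$, we have $\mathcal K\geq\kappa_j^2$ over $N_j$.
\item If $N_i$ is hemispherical, then on $\widehat G_i$ we have $\mathcal K\geq0$ everywhere, and $\mathcal K\geq\kappa_j^2$ over every $N_j$.
\end{enumerate}

\emph{The potential.}
Let $t_j=\max\{\ell_j-\dist(\cdot,\partial_jX),0\}$ and
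\[
y_j=\begin{cases}a_j\tan(a_jt_j),&\rho_j=\pi/2,\\
\max\{-\Lambda,-a_j\cot(a_jt_j)\},&\rho_j<\pi/2.\end{cases}
\]
In the second case, $y_j=-\Lambda$ where $t_j=0$.
The function $y_j$ is Lipschitz and satisfies
\begin{equation}\label{E:Riccati}
|\dd y_j|\leq a_j^2+y_j^2\ \text{ a.e.},\qquad y_j\leq b_j,\qquad y_j=b_j\ \text{ on }\partial_jX.
\end{equation}
Put $h_j=\max(y_j,0)$, which vanishes outside $N_j$, and
\[
w_j=\sum_{i\neq j}h_i\ \text{ if }\rho_j=\frac\pi2,\qquad w_j=\max(-y_j,0)\ \text{ if }\rho_j<\frac\pi2.
\]
Note that $w_j=0$ wherever $h_j>0$.
We define
\[
\Phi=\sum_j(h_j\iota_j+w_j\fe_j).
\]

\emph{The interior inequality.}
The differential of a Lipschitz function vanishes almost everywhere on each of its level sets.
So at almost every point, $\Theta$ is block diagonal for one of two decompositions.
Where some $h_j$ is positive, it is $V=V_j\oplus\bigoplus_{i\neq j}\widehat G_i$.
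Where all $h_j$ vanish, it is $V=(E\oplus F)\oplus\bigoplus_i\widehat G_i$.
We check that each block is nonnegative.

On the block $E\oplus F$, we have $\Theta=\mathcal K\geq0$ by~(i).

On the block $V_j$, we have $\Phi=h_j\iota_j$.
By~(ii), \eqref{E:Riccati} and~\eqref{E:eta},
\[
\Theta\geq\kappa_j^2+h_j^2-|\dd h_j|-\eta h_j\geq\kappa_j^2-a_j^2-\eta b_j\geq0.
\]

On a block $\widehat G_i$, the involution $\fe_i$ is parallel, so $\Theta\geq\mathcal K+w_i^2-|\dd w_i|$.
Suppose first that $N_i$ is hemispherical.
Where $w_i=0$, we get $\Theta\geq0$ from~(iii).
Where $w_i>0$, it agrees locally with some $y_j$ inside $N_j$, and (iii) gives $\Theta\geq\kappa_j^2-a_j^2$.
Suppose next that $N_i$ is not hemispherical.
On $N_i$, we get $\Theta\geq\kappa_i^2-a_i^2$ from~(ii).
Outside $N_i$, we have $w_i=\Lambda$, and so $\Theta\geq\mathcal K+\Lambda^2\geq0$.

\emph{The boundary inequality.}
Over $\partial_jX$, both $\chi$ and $\Phi$ preserve the decomposition $V_j\oplus\bigoplus_{i\neq j}\widehat G_i$.
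On $\widehat G_i$, we have $\Phi=w_i\iota$, where $w_i$ is $\max(b_j,0)$ or $\Lambda$.
In either case $w_i\geq b_j$.
On $V_j$, we have $\Phi=b_j\iota$ if $b_j\geq0$, and $|\Phi|\leq|b_j|$ if $b_j<0$.
Therefore $\chi\psi=\psi$ implies $\langle\gamma c(\nu)\Phi\psi,\psi\rangle\geq b_j|\psi|^2$.
With~\eqref{E:eta}, this gives~\eqref{E:bdry}.

Proposition~\ref{P:vanishing} yields $\ind\cB=0$, and the degree vanishes by Proposition~\ref{P:chain}(b).\qed

\subsection{Proof of Corollary~\ref{C:C}}
Let $k=1$ and $\ell_1=2\pi/n$.
On $\overline{N_1}$, the rank of $\dd f$ is at most one.
By Sard's theorem, the compact set $f(\overline{N_1})$ has measure zero, so it omits a ball $B_{\rho_1}(p_1)$ with $\rho_1<\pi/2$.
Since $\Psi(f)=0$ on $N_1$, Condition~\eqref{E:excess} holds with $\sigma_1=n(n-1)$, and then $L_1=2\pi/n$.
Theorem~\ref{T:A} gives $\deg(f;p_1)=0$.
The boundary term in~\eqref{E:degree} vanishes, because $\alpha_1$ has degree $n-1\geq2$.\qed

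\section{Necks without excess curvature}\label{S:Hardy}

In this section, $n\geq4$ is even and $\scal_g\geq n(n-1)$.
We put $\beta=\sqrt{n-1}$.
The missing excess will come from the term $\|\nabla\psi\|^2$, by way of a Hardy inequality.

\subsection{A Hardy inequality}
For an area decreasing map $u\colon X\to S^n$, let $J$ be its Jacobian, so that $|J|\leq1$.

\begin{lemma}\label{L:Jacobian}
On each of the two bundles $S^\pm\otimes W_u$ there is a constant sign $\varepsilon$ such that
\[
\tfrac14\scal_g+\cR\geq\tfrac12\beta^2(1-\varepsilon J).
\]
\end{lemma}

\begin{proof}
In~\eqref{E:Llarull}, take both bases positively oriented and allow $\lambda_n<0$, so that $J=\lambda_1\cdots\lambda_n$.
We have
\[
\tfrac14\scal_g+\cR\geq\frac12\sum_{i<j}(1-\lambda_i\lambda_j\Omega_{ij}).
\]
Since $n$ is even, the pairs $\{i,j\}$ can be partitioned into $n-1$ perfect matchings of $\{1,\dots,n\}$.
The $\Omega_{ij}$ in one matching commute.
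Their product is the tensor product of the two Clifford volume elements, up to a sign which does not depend on the matching.
It therefore acts on $S^\pm\otimes W_u$ as a constant sign $\varepsilon$.

For numbers $x_l\in[-1,1]$ one has $\sum_l(1-x_l)\geq1-\prod_lx_l$, by induction from $(1-x)(1-x')\geq0$.
Hence the sum over each matching is at least $1-\varepsilon J$.
\end{proof}

Fix $q\in S^n$, $r_0\in[0,\pi/2]$ and $\ell>0$. Put
\[
t=\max\{\ell-\dist(\cdot,\partial X),0\},\qquad N=\{t>0\},\qquad t_1=r_0+\frac4{3\beta}.
\]

\begin{lemma}\label{L:Hardy}
Suppose $u$ is area decreasing and maps $N$ into the closed ball of radius $r_0$ about $q$.
For each of the bundles $S^\pm\otimes W_u$ there is a Lipschitz vector field $Y$ on $X$, with $|Y|\leq\beta/3$, such that
\[
\tfrac14\scal_g+\cR+\Div Y-|Y|^2
\]
is nonnegative almost everywhere, and at least $5\beta^2/36$ almost everywhere on $\{t\geq t_1\}$.
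\end{lemma}

\begin{proof}
Let $r$ be the distance from $q$ on $S^n$, and set
\[
\xi(r)=\frac{\beta^2}4\int_0^r\Bigl(\frac{\sin(r-s)}{\sin r}\Bigr)^{n-1}\dd s.
\]
The vector field $\xi\partial_r$ is smooth away from $-q$ and has divergence $\beta^2/4$.
For $0\leq s\leq r\leq\pi/2$, we have $\sin(r-s)/\sin r\leq\cos s\leq e^{-s^2/2}$.
Hence $\xi\leq\frac\beta4\sqrt{\pi/2}<\beta/3$ on $[0,\pi/2]$.

Define $Y_0$ near $\overline N$ by $Y_0\lrcorner\vol_X=u^*(\xi\partial_r\lrcorner\vol)$.
Then
\[
\Div Y_0=\tfrac14\beta^2J,\qquad\dd u(Y_0)=J\xi\partial_r,\qquad|Y_0|\leq\xi\circ u.
\]
The last inequality holds because an area decreasing map also decreases $(n-1)$-dimensional volumes.
With $\varepsilon$ from Lemma~\ref{L:Jacobian}, put
\[
\zeta=\min\bigl\{1,\tfrac34\beta\max(t+r\circ u-r_0,0)\bigr\},\qquad Y=\varepsilon\zeta Y_0\quad\text{on }\overline N.
\]
Since $\zeta=0$ on $\overline N\cap\{t=0\}$, we can extend $\zeta$ and $Y$ by zero.
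Also, $\zeta=1$ where $t\geq t_1$.

Write $y=\varepsilon J\in[-1,1]$.
Almost everywhere on $N$, we have $\varepsilon Y_0(t+r\circ u)\geq-(1-y)\,\xi\circ u$.
Hence
\[
\Div Y\geq\tfrac14\beta^2\zeta y-\tfrac14\beta^2(1-y).
\]
By Lemma~\ref{L:Jacobian}, the expression in the statement is at least
\[
\tfrac14\beta^2(1-y)(1-\zeta)+\tfrac14\beta^2\zeta-\tfrac19\beta^2\zeta^2\geq\tfrac5{36}\beta^2\zeta.
\]
Outside $N$, it is nonnegative by Lemma~\ref{L:Jacobian} alone.
\end{proof}

\subsection{Proof of Theorem~\ref{T:D}}
Put $q=-p$ and $r_0=\pi-\rho$.
Suppose that
\[
\ell=\dist\bigl(f^{-1}(B_\rho(p)),\partial X\bigr)>r_0+6/\beta.
\]
Apply Section~\ref{S:chains} with $k=1$, $N_1=N$, $p_1=p$ and $\rho_1=\pi/2$.
Then $V$ is a sum of bundles $W_u$, where $u$ is $f$, the constant map $q$, or one of the maps $\phi_{1,m/M}\circ f$.
Each of these maps satisfies the hypotheses of Lemma~\ref{L:Hardy}.

Let $a=7\beta/20$.
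Then $a^2<5\beta^2/36$, and $a(\ell-t_1)>49/30>\pi/2$.
Put $b=1+\frac\beta3+\frac{n-1}2\max|H|$ and
\[
h=a\tan\bigl(\min\{a\max(t-t_1,0),\arctan(b/a)\}\bigr).
\]
Thus $h=0$ on $\{t\leq t_1\}$, $h=b$ on $\partial X$, $0\leq h\leq b$, and $|\dd h|\leq a^2+h^2$.
Choose $\eta\in(0,1]$ with $\eta b\leq5\beta^2/36-a^2$.
Then choose $M$ so that $|\nabla_v\iota_1|\leq\eta|v|/n$ on $N$, and let $\Phi=h\iota_1$.

For each component $\psi_l$ of $\psi$ in a summand $S^\pm\otimes W_u$, let $Y_l$ be the field given by Lemma~\ref{L:Hardy}.
Integration by parts gives
\[
\|\nabla\psi_l\|^2=\|\nabla\psi_l+Y_l\otimes\psi_l\|^2+\int_X(\Div Y_l-|Y_l|^2)|\psi_l|^2-\int_{\partial X}\langle Y_l,\nu\rangle|\psi_l|^2.
\]
We combine this with Lemma~\ref{L:Green}.
The potential contributes at least $h^2-|\dd h|-\eta h$ to the interior integrand.
This quantity vanishes almost everywhere on $\{t\leq t_1\}$, and is at least $-5\beta^2/36$ elsewhere.
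By Lemma~\ref{L:Hardy} and the choice of $b$, we obtain
\[
\|\cB\psi\|^2\geq\sum_l\|\nabla\psi_l+Y_l\otimes\psi_l\|^2+\tfrac12\|\psi\|_\partial^2.
\]
So an element of $\ker\cB$ vanishes on $\partial X$ and satisfies $|\nabla\psi|\leq\frac\beta3|\psi|$.
As in the proof of Proposition~\ref{P:vanishing}, it is zero.
Proposition~\ref{P:chain}(b) now gives $\deg(f;p)=0$, a contradiction.\qed

\section{Optimality}\label{S:examples}

This last section contains the three constructions which prove Theorem~\ref{T:E}.
We drop the index $1$ from the parameters of the neck.

\subsection{The critical length}
We close one end of Gromov's toric band~\cite{Gro18} with a small cap.
For the gluing, we use the following theorem of Brendle, Marques and Neves~\cite[Theorem~5]{BMN}.
Let $g_0$ and $g_1$ be metrics on a compact manifold which agree at all boundary points and satisfy $H_{g_0}>H_{g_1}$.
Given $\epsilon'>0$ and a neighborhood $U$ of the boundary, there is a metric which equals $g_0$ outside $U$, equals $g_1$ near the boundary, and has scalar curvature at least $\min(\scal_{g_0},\scal_{g_1})-\epsilon'$ at each point.

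Here $L=\pi/\kappa$, so the right-hand side of~\eqref{E:mean} is $\frac{2\kappa}n\cot(\kappa\ell)$.
Choose $a>\kappa$ and $t_0>0$ such that
\[
a(t_0+\ell)<\pi,\qquad\tfrac{2a}n\cot\bigl(a(t_0+\ell)\bigr)\geq\tfrac{2\kappa}n\cot(\kappa\ell)-\epsilon.
\]
Fix $\rho<\vartheta'<\vartheta<\pi/2$, a flat metric $g_T$ on $T^{n-2}$, and a small $\varrho>0$.
On $[t_0,t_0+\ell]\times S^1\times T^{n-2}$, take the metric
\[
\dd t^2+\Bigl(\frac{\sin at}{\sin at_0}\Bigr)^{4/n}\bigl(\varrho^2\sin^2\vartheta\,\dd\theta^2+g_T\bigr).
\]
Its scalar curvature is $4(n-1)a^2/n>\sigma$, and its level sets have mean curvature $\frac{2a}n\cot(at)$.
Along $t=t_0$, attach $D^2\times T^{n-2}$ with the metric
\[
\dd r^2+\varrho^2\sin^2(r/\varrho)\,\dd\theta^2+g_T,\qquad0\leq r\leq\vartheta\varrho.
\]
This cap has scalar curvature $2/\varrho^2$ and boundary mean curvature $\cot\vartheta/((n-1)\varrho)$.
For small $\varrho$, apply the gluing theorem on the cap, with $g_1$ a continuation of the band metric.
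We obtain a smooth metric with $\scal>\sigma$ which is unchanged on the band and on $\{r\leq\vartheta'\varrho\}$.

Iterating~\eqref{E:mu} gives a map $v\colon S^1\times T^{n-2}\to S^{n-1}\subset T_pS^n$ of degree $\pm1$ with $|\partial_\theta v|\leq1$.
For $n=2$, take $v=\id$.
Choose a smooth function $\omega(r)$ which vanishes near $0$, equals $\rho$ for $r\geq\vartheta'\varrho$, and satisfies $0\leq\omega'\leq c_1/\varrho$ for some $c_1<1$.
Extend it by $\rho$ to the band.
Pass to the covering in which each circle of $T^{n-2}$ is $K$ times longer, and set
\[
f=\exp_p\bigl(\omega\,v(\theta,y/K)\bigr),\qquad y\in T^{n-2}.
\]
Then $\deg(f;p)=\pm1$, and the band is mapped to $\partial B_\rho(p)$.
On $\{r\leq\vartheta'\varrho\}$ we have $\omega\leq r/\varrho<\pi/2$, and therefore
\[
\Psi(f)\leq\frac{2\omega'\sin\omega}{\varrho\sin(r/\varrho)}+O(1/K)\leq\frac{2c_1}{\varrho^2}+O(1/K).
\]
Elsewhere, $\dd f$ has rank at most one up to an error $O(1/K)$, so $\Psi(f)=O(1/K)$.
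For large $K$, we get $\scal_g\geq\Psi(f)$ on $X$ and~\eqref{E:excess} on the band.
This proves~(a).

\subsection{The curvature condition on the neck}
Let $X\subset\mathbb R^{n+1}$ be a smooth convex hypersurface of revolution, obtained by capping one end of $S^{n-1}\times[0,\ell]$.
Its Gauss map $\mathfrak n$ has as image a closed hemisphere, whose center we call $p$.
By the Gauss equation, $\scal_g=\Psi(\mathfrak n)$.

Let $f$ be $\mathfrak n$ followed by the radial contraction towards $p$ with factor $2\rho/\pi$.
This contraction is $1$-Lipschitz on the hemisphere, so $\scal_g\geq\Psi(f)$.
Moreover, $\deg(f;p)=\pm1$.
The cylinder is mapped to $\partial B_\rho(p)$, and there
\[
\Psi(f)=\sin^2\rho\,\scal_g,\qquad\scal_g=(n-1)(n-2).
\]
With a factor smaller than $1/\sin^2\rho$, Condition~\eqref{E:excess} would thus hold for some $\sigma>0$ independent of $\ell$.
This proves~(b).

\subsection{Necks of rank two}
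On $T^n=(\mathbb R/2\pi\mathbb Z)^n$, consider the Morse function $\varphi=\sum_i\cos x_i$.
Its critical points of index $j$ have value $2j-n$.
So $X_0=\{\varphi\leq n-5\}$ is a spin manifold built from handles of index at most $n-3$.
By Gajer's theorem~\cite{Gaj}, such a manifold carries a metric of positive scalar curvature which is a product near the boundary.
Rescale it so that $\scal\geq n(n-1)$.

Let $\omega\colon S^1\to S^1$ be a smooth map of degree one which equals $0$ where $\cos x\geq-3/4$.
Put $u(x)=(\omega(x_1),\dots,\omega(x_n))$.
If $\varphi(x)>n-21/4$, then at most two coordinates of $x$ have cosine less than $-3/4$.
Hence $\dd u$ has rank at most two on a neighborhood of $\{\varphi\geq n-5\}$.
In particular, $\int_{X_0}u^*\alpha=\int_{T^n}\alpha$ for every $n$-form $\alpha$.

Attach the cylinder $\partial X_0\times[0,\ell]$ to $X_0$.
Extend $u$ by precomposing it with a smooth map onto $X_0$ which projects the cylinder to $\partial X_0$ and is the identity outside a thin collar.
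The extension has rank at most two on the cylinder.

Pull everything back by the covering $(\mathbb R/2\pi K\mathbb Z)^n\to T^n$.
The resulting manifold $X$ is connected, because the handles of $X_0$ include all those of index one.
Compose the lift of $u$ with $x\mapsto u_0(x/K)$, where $u_0\colon T^n\to S^n$ is a fixed smooth map of degree one.
The composition $f$ has Lipschitz constant $O(1/K)$ and satisfies $\int_Xf^*\vol=|S^n|$.
It has rank at most two within distance $\ell$ of $\partial X$.
Taking $K$ large proves~(c).\qed

\begin{thebibliography}{99}

\bibitem{BB} C.~B\"ar and W.~Ballmann, \emph{Guide to elliptic boundary value problems for Dirac-type operators}, Arbeitstagung Bonn 2013, Progr. Math. 319, Birkh\"auser, 2016, 43--80.

\bibitem{BMN} S.~Brendle, F.~C.~Marques and A.~Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011), 175--197.

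\bibitem{Cec} S.~Cecchini, \emph{A long neck principle for Riemannian spin manifolds with positive scalar curvature}, Geom. Funct. Anal. 30 (2020), 1183--1223.

\bibitem{CZ} S.~Cecchini and R.~Zeidler, \emph{Scalar and mean curvature comparison via the Dirac operator}, Geom. Topol. 28 (2024), 1167--1212.

\bibitem{CS} H.~Chen and G.~Su, \emph{Positive scalar curvature on foliations: long neck problem}, arXiv:2610.10344.

\bibitem{Gaj} P.~Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. 5 (1987), 179--191.

\bibitem{Gro18} M.~Gromov, \emph{Metric inequalities with scalar curvature}, Geom. Funct. Anal. 28 (2018), 645--726.

\bibitem{Gro19} M.~Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.

\bibitem{Lis} M.~Listing, \emph{Scalar curvature on compact symmetric spaces}, arXiv:1007.1832.

\bibitem{Liu} D.~Liu, \emph{A note on the long neck principle and spectral width inequality of geodesic collar neighborhoods}, arXiv:2303.15333.

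\bibitem{Lla} M.~Llarull, \emph{Sharp estimates and the Dirac operator}, Math. Ann. 310 (1998), 55--71.

\bibitem{Lot} J.~Lott, \emph{Index theory for scalar curvature on manifolds with boundary}, Proc. Amer. Math. Soc. 149 (2021), 4451--4459.

\bibitem{Shi} P.~Shi, \emph{The odd-dimensional long neck problem via spectral flow}, arXiv:2410.09809.

\bibitem{WWXZ} G.~Wang, J.~Wang, Z.~Xie and B.~Zhu, \emph{Scalar-mean rigidity theorem and Llarull's theorem for nonspin manifolds}, arXiv:2609.15907.

\bibitem{Xie} Z.~Xie, \emph{A quantitative relative index theorem and Gromov's conjectures on positive scalar curvature}, arXiv:2103.14498.

\end{thebibliography}

\end{document}
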